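\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RT}{\mathcal{R}_T}
\newcommand{\PSQ}{\mathbf{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\DAG}{\textsc{dag}}
\newcommand{\standout}[1]{\medskip\noindent\textbf{#1:}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\tighten}{tighten}
\DeclareMathOperator{\torank}{torank}
\DeclareMathOperator{\tight}{tight}

\title{B\"uchi Complementation by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

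\begin{document}
\maketitle

\begin{abstract}
Fogarty, Kupferman, Wilke, and Vardi combined the rank-based and slice-based approaches to B\"uchi
complementation. Their complement automaton makes a single guess, is deterministic in the limit,
and can be brought down to Schewe's bound of about $(0.76n)^n$ states. Its correctness proof prunes
the run \DAG{} twice, labels the pruned graph, and turns the labels into ranks.

We give a short proof of their theorem that needs none of these steps. Read the visits of a finite
run to accepting states as the digits of a binary fraction, and give each node of the run \DAG{} the
largest value of a run that reaches it. On a rejected word, values cannot increase forever. The
rank computed by the complement automaton turns out to be the position of a node's value among the
values that have been present ever since the guess. Correctness follows directly from these two
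facts. The proof is self-contained, and also covers the size-optimized and symbolic variants of the
construction.
\end{abstract}

\section{Introduction}

Checking a system against a specification automaton amounts to checking that the system has no
behavior in the complement of the specification. For nondeterministic B\"uchi automata,
complementation is the hard part of this task: the complement must certify, with finite memory, that
each of possibly uncountably many runs visits accepting states only finitely often. B\"uchi's
original construction \cite{Buc62}, as refined by Sistla, Vardi, and Wolper \cite{SVW87}, turns $n$
states into $2^{O(n^2)}$. It has a short proof, and Tsay and Vardi have recently made the case that
it is conceptually the simplest construction \cite{TV26}. It is, however, far from optimal. Safra
reached $2^{O(n\log n)}$ by way of determinization \cite{Saf88}.

The best bounds come from the \emph{rank-based approach} of Kupferman and Vardi \cite{KV01}, which
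goes back to Klarlund's progress measures \cite{Kla91}. Here the complement guesses a rank for every
node in the \DAG{} of all runs. Friedgut, Kupferman, and Vardi restricted the guesses to tight
rankings \cite{FKV06}, and Schewe reduced the cost of verifying them \cite{Sch09}. The result has
about $(0.76n)^n$ states, within a quadratic factor of Yan's lower bound \cite{Yan06}. These ranks
are defined from the future of a node, and the automaton keeps guessing forever. The
\emph{slice-based approach} of K\"ahler and Wilke \cite{KW08}, which descends from the trees of
Muller and Schupp \cite{MS95}, looks at the past instead. It orders the reachable states by how
early the runs leading to them visited accepting states.

Fogarty, Kupferman, Wilke, and Vardi \cite{FKWV13} showed that the advantages of both approaches can
be had at once. Their automaton $\A_L$ tracks the order of the slice-based approach, guesses one
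position, and from there on computes ranks deterministically. It has branching degree two, it is
deterministic in the limit, as probabilistic verification requires \cite{CY95}, and a variant of it
meets Schewe's bound. Their proof removes edges from the run \DAG{} and shows that a
lexicographically maximal accepting path survives. It then removes nodes and decomposes the rest
into ``pipes,'' introduces a labeling, derives a ranking from the labeling, and finally shows,
through six auxiliary claims, that $\A_L$ computes this ranking. Related constructions include the
improved slice-based construction of Tsai et al.\ \cite{TFVT14} and the construction of Allred and
Ultes-Nitsche \cite{AU18}, who reach the $(0.76n)^n$ bound with tuples of sets that resemble slices.
Later accounts of the slice-based approach also work with a reduced tree or a pruned \DAG{}
\cite{FKVW13,LVZ20}.

In this paper we prove the theorem of \cite{FKWV13} with no pruned graph and no tree. We place the
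nodes of all levels on one real line, by letting a visit to an accepting state at time $i$ be worth
$2^{-i}$. Two facts then do the work. First, on a rejected word there is no infinite increasing
sequence of values (Lemma~\ref{lem:chain}). Second, the rank update of $\A_L$ is exactly the update
of values, rounded to a finite set of reference points (Lemma~\ref{lem:round}). It follows that the
obligation set of $\A_L$ must empty once the guess is late enough. Otherwise its least value would
stop increasing, and would be one of the reference points, and those have odd ranks
(Lemma~\ref{lem:even}). We obtain the correctness of $\A_L$ in Theorem~\ref{thm:main}, and Schewe's
bound, with an explicit constant, in Theorem~\ref{thm:schewe}.

The theorem and the automaton belong to \cite{FKWV13}; only the proof is claimed here. Our values
are the \emph{profiles} of that paper read as numbers. The bound on the number of persistent values
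corresponds to the known bound on the number of infinite branches of a reduced split tree
\cite{KW08,FKVW13}. Lemma~\ref{lem:chain} is a compactness argument of the kind familiar from the
Kleene--Brouwer ordering, and obligation sets are due to Miyano and Hayashi \cite{MH84}. What is
new, to our knowledge, is the description of ranks as rounded values and the argument by least
values that it permits.

\section{Preliminaries}

An \emph{NBW} (nondeterministic B\"uchi word automaton) $\A=\zug{\Sigma,Q,Q^{in},\rho,F}$ has a
finite alphabet $\Sigma$, a finite state set $Q$, initial states $Q^{in}\subseteq Q$, a transition
function $\rho\colon Q\times\Sigma\to 2^Q$, and accepting states $F\subseteq Q$. For $X\subseteq Q$
we write $\rho(X,\sigma)=\bigcup_{q\in X}\rho(q,\sigma)$. A \emph{run} on
$w=\sigma_0\sigma_1\cdots$ is an infinite sequence $p_0,p_1,\ldots$ with $p_0\in Q^{in}$ and
$p_{i+1}\in\rho(p_i,\sigma_i)$. A \emph{finite run} is a nonempty finite sequence that meets the
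same conditions; it need not extend to a run. A run is \emph{accepting} if it visits $F$ infinitely
often, and $L(\A)$ is the set of words that have an accepting run. An NBW is \emph{deterministic in
the limit} if all states reachable from accepting states have at most one successor on each letter.
Throughout, $n=|Q|$ and $m=2|Q\setminus F|$. We write $[\varphi]$ for $1$ if $\varphi$ holds, and
for $0$ otherwise.

\standout{Run \DAG s}
Given $w$, let $S_0=Q^{in}$ and $S_{i+1}=\rho(S_i,\sigma_i)$. Level $i$ of the \emph{run \DAG} has a
node $\zug{q,i}$ for each $q\in S_i$, with edges to the nodes $\zug{q',i+1}$ such that
$q'\in\rho(q,\sigma_i)$. A \emph{ranking} assigns natural numbers to nodes so that ranks do not
increase along edges and nodes with $q\in F$ have even ranks. It is an \emph{odd ranking} if the
ranks along every infinite path are eventually odd.

\standout{Tight Rankings}
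Let $f$ be a partial function from a finite set to $\N$; we call the numbers in its range its
\emph{ranks}. Let $\odd(f)$ and $\even(f)$ be the sets of elements of odd and of even rank, and let
$d(f)$ be the number of distinct odd ranks. We call $f$ \emph{tight} if every odd number below a
rank of $f$ is itself a rank of $f$. Equivalently, the odd ranks are $1,3,\ldots,2d(f)-1$ and no
rank exceeds $2d(f)$. A \emph{level ranking} is a partial function $f$ from $Q$ to $\N$ with
$\odd(f)\cap F=\emptyset$. Let $\RT$ be the set of tight level rankings. Their ranks are at most $m$.

Let $\tight(n)$ be the number of tight total functions on an $n$-element set whose largest rank is
odd. It is known that $\tight(n)^{1/n}/n$ converges to a constant close to $0.76$
\cite{FKV06,Yan06}, which is what the customary expression $(0.76n)^n$ stands for. Schewe's bound is
$O(\tight(n+1))$ \cite{Sch09}. These facts serve only to interpret our state count. No proof below
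relies on a cited result.

\section{Analyzing \DAG s With Values}

Fix an NBW $\A$ and a word $w=\sigma_0\sigma_1\cdots$. The \emph{value} of a finite run
$p_0,\ldots,p_i$ is
\[
  \sum_{j=0}^{i}\,[p_j\in F]\cdot 2^{-j}.
\]
For $q\in S_i$, let $h_i(q)$ be the largest value of a finite run $p_0,\ldots,p_i$ with $p_i=q$. Let
$H_i=\{h_i(q)\mid q\in S_i\}$ be the set of values on level $i$. It has at most $n$ elements, all
integer multiples of $2^{-i}$. Splitting off the last step of a run gives, for $q'\in S_{i+1}$,
\begin{equation}\label{eq:rec}
  h_{i+1}(q')=\max\{h_i(q)\mid q\in S_i,\ q'\in\rho(q,\sigma_i)\}+[q'\in F]\cdot 2^{-(i+1)}.
\end{equation}
In particular, values do not decrease along any edge of the run \DAG.

\begin{lemma}\label{lem:chain}
If $w\notin L(\A)$, there is no infinite strictly increasing sequence of values of finite runs on $w$.
\end{lemma}

\begin{proof}
Suppose that the finite runs $\pi_0,\pi_1,\ldots$ have values $x_0<x_1<\cdots$. Values are below
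$2$, so this sequence has a limit $x$. As the $\pi_j$ are distinct and $Q$ is finite, we can choose
states $p_0,p_1,\ldots$ one at a time so that each $p_0,\ldots,p_i$ is a prefix of infinitely many
$\pi_j$. These states form a run. Let $y_i$ be the value of $p_0,\ldots,p_i$. Every finite run with
this prefix has its value in $[y_i,\,y_i+2^{-i}]$, so infinitely many $x_j$ lie in this interval.
Since the $x_j$ increase strictly to $x$,
\[
  y_i<x\le y_i+2^{-i}.
\]
Thus $y_i$ converges to $x$ without ever reaching it, and must increase infinitely often. The run
$p_0,p_1,\ldots$ is therefore accepting, a contradiction.
\end{proof}

Call a number \emph{persistent} if it belongs to $H_i$ for all but finitely many $i$. Any finitely
many persistent values lie together in some $H_i$, so there are at most $n$ of them. Hence there is
a level $k$ such that every persistent value belongs to $H_i$ for every $i\ge k$. We call such a
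level \emph{settled}. This is the level that the complement automaton will guess.

\begin{example}\label{ex:values}
We use the running example of \cite{FKWV13}. The states $p,q,r,s,t$ are all initial, and
$F=\{q,t\}$. On $a$, every state has a self-loop, and $r$ may also move to $s$. On $b$, the
transitions are $p\to p,q$; $q\to r$; $r\to r,t$; and $s\to t$. The word $w=babaabaaab\cdots$ is
rejected. The left half of Table~\ref{tab:ex} lists the first values. After level $0$, state $p$ has
value $0$, and $r$ and $s$ have value $1$. The values of $q$ and $t$ on level $i$ are odd multiples
of $2^{-i}$, and so do not recur. The persistent values are $0$ and $1$, and level $0$ is settled.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|ccccc}
 & \multicolumn{5}{c|}{values $h_i$} & \multicolumn{5}{c}{ranks $f^0_i$}\\
$i$ & $p$ & $q$ & $r$ & $s$ & $t$ & $p$ & $q$ & $r$ & $s$ & $t$\\ \hline
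0 & 0 & 1    & 0 & 0  & 1     &   &   &   &    &  \\
1 & 0 & 1/2  & 1 & -- & 1/2   & 3 & 2 & 1 & -- & 2\\
2 & 0 & 3/4  & 1 & 1  & 3/4   & 3 & 2 & 1 & 1  & 2\\
3 & 0 & 1/8  & 1 & -- & 9/8   & 3 & 2 & 1 & -- & 0\\
4 & 0 & 3/16 & 1 & 1  & 19/16 & 3 & 2 & 1 & 1  & 0
\end{tabular}
\caption{Left, the values in Example~\ref{ex:values}. Right, the same values rounded to $\{0,1\}$.}
\label{tab:ex}
\end{table}

\section{Retrospection by Rounding}

An automaton cannot store values, as they need ever more digits. It can, however, store the position
of each value relative to a few reference points.

\subsection{From Values to Rankings}

For a finite set $C$ of reals and a real $x$, define
\[
  R_C(x)=2\,\bigl|\{c\in C\mid c>x\}\bigr|+[x\in C].
\]
Going from right to left, $R_C$ numbers the points of $C$ by $1,3,5,\ldots$ and the open intervals
around them by $0,2,4,\ldots$. So $R_C$ is non-increasing, and for $c\in C$ we have $R_C(c)<R_C(x)$
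iff $c>x$. We call $R_C(x)$ the \emph{rounding} of $x$ to $C$.

The automaton of \cite{FKWV13} updates ranks by two operations, which apply to any partial function
$f$ from $Q$ to $\N$.
\begin{itemize}
\item The function $\step_\sigma(f)$ has domain $\rho(\dom f,\sigma)$. To find the rank of $q'$, take
the least $f(q)$ with $q'\in\rho(q,\sigma)$, and subtract $1$ if this number is odd and $q'\in F$.
\item The function $\tighten(f)$ has the same domain as $f$. It maps $q$ to
$2\gamma(q)+[f(q)\text{ is odd}]$, where $\gamma(q)$ is the number of distinct odd ranks of $f$ below
$f(q)$.\footnote{The displayed definition in \cite{FKWV13} has $[q\notin F]$ as the second summand.
This is a misprint: the text there states that tight rankings are left unchanged, and the proof
there uses that parities are preserved.}
\end{itemize}
The \emph{$\sigma$-successor} of $f$ is $f'=\tighten(\step_\sigma(f))$. Tightening yields a tight
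function, preserves parities, and raises no rank. Hence $f'\in\RT$, and
\begin{equation}\label{eq:down}
  f'(q')\le f(q)\quad\text{whenever } q\in\dom f \text{ and } q'\in\rho(q,\sigma).
\end{equation}

On rounded values these operations have a simple meaning. The first advances the values by one
level, and the second discards the reference points that are no longer in use.

\begin{lemma}\label{lem:round}
For every $i$ and every $C\subseteq H_i$:
\begin{enumerate}
\item[(a)] $\step_{\sigma_i}(R_C\circ h_i)=R_C\circ h_{i+1}$;
\item[(b)] $\tighten(R_C\circ h_{i+1})=R_{C\cap H_{i+1}}\circ h_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $q'\in S_{i+1}$, and let $x$ be the maximum in \eqref{eq:rec}. Since $R_C$ is
non-increasing, the least rank of a predecessor of $q'$ is $R_C(x)$. If $q'\notin F$, then
$h_{i+1}(q')=x$ and we are done. If $q'\in F$, then $h_{i+1}(q')=x+2^{-(i+1)}$. As $x$ and the points
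of $C$ are multiples of $2^{-i}$, no point of $C$ lies in $(x,\,x+2^{-(i+1)}]$. Hence
$R_C(h_{i+1}(q'))=R_C(x)-[x\in C]$, which is the rank that $\step$ assigns.

For (b), the odd ranks of $R_C\circ h_{i+1}$ are the distinct numbers $R_C(c)$ with
$c\in C\cap H_{i+1}$. So $\gamma(q)$ counts the points of $C\cap H_{i+1}$ above $h_{i+1}(q)$. The rank
of $q$ is odd iff $h_{i+1}(q)\in C$, that is, iff $h_{i+1}(q)\in C\cap H_{i+1}$.
\end{proof}

As reference points we take the values that have been present ever since a chosen level $k$.

\begin{definition}
For $i>k$, let $C^k_i=H_k\cap H_{k+1}\cap\cdots\cap H_i$ and $f^k_i=R_{C^k_i}\circ h_i$.
\end{definition}

By Lemma~\ref{lem:round}, $f^k_{i+1}$ is the $\sigma_i$-successor of $f^k_i$. If $k$ is settled, then
$C^k_i$ contains every persistent value, so every state with a persistent value has an odd rank.

\begin{lemma}\label{lem:even}
Let $w\notin L(\A)$, let $k$ be settled, and let $l>k$. There is no infinite sequence of nonempty sets
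$X_l,X_{l+1},\ldots$ with $X_i\subseteq\even(f^k_i)$ and $X_{i+1}\subseteq\rho(X_i,\sigma_i)$ for all
$i\ge l$.
\end{lemma}

\begin{proof}
Given such a sequence, let $x_i=\min\{h_i(q)\mid q\in X_i\}$. Every state of $X_{i+1}$ has a
predecessor in $X_i$, so $x_i\le x_{i+1}$ by \eqref{eq:rec}. By Lemma~\ref{lem:chain}, the sequence
$x_i$ is eventually constant. Since $x_i\in H_i$, its final value is persistent. So for large $i$ the
set $X_i$ contains a state of odd rank, a contradiction.
\end{proof}

\subsection{Complementing With Rankings}

We now recall the automaton $\A_L$ of \cite{FKWV13}. Its first stage runs on the set $\PSQ$ of pairs
$\cS=\zug{S,\preceq}$, where $S\subseteq Q$ and $\preceq$ is a linear preorder on $S$. We write
$\prec$ and $\approx$ for the associated strict order and equivalence.
\begin{itemize}
\item The initial pair is $\cS^{in}=\zug{Q^{in},\preceq}$, where $q\preceq r$ iff
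$[q\in F]\le[r\in F]$.
\item The \emph{$\sigma$-successor} of $\zug{S,\preceq}$ is $\zug{\rho(S,\sigma),\preceq'}$. To
compare $q'$ and $r'$, let $q$ and $r$ be $\preceq$-maximal among their respective
$\sigma$-predecessors in $S$. Then $q'\preceq' r'$ iff either $q\prec r$, or $q\approx r$ and
$[q'\in F]\le[r'\in F]$.
\item The tight level ranking $\torank(\zug{S,\preceq})$ maps $q\in S$ to $2\beta(q)+[q\notin F]$,
where $\beta(q)$ is the number of $\approx$-classes strictly above $q$ that contain a state outside
$F$.
\end{itemize}

\begin{definition}\label{def:AL}
Let $\A_L=\zug{\Sigma,\ \PSQ\cup(\RT\times 2^Q),\ \{\cS^{in}\},\ \rho_L,\ \RT\times\{\emptyset\}}$.
With $\cS'$ and $f'$ denoting the $\sigma$-successors of $\cS$ and $f$, the transitions are:
\begin{itemize}
\item $\rho_L(\cS,\sigma)=\{\cS',\ \zug{\torank(\cS'),\emptyset}\}$;
\item $\rho_L(\zug{f,O},\sigma)=\{\zug{f',O'}\}$, where
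$O'=\begin{cases}\rho(O,\sigma)\setminus\odd(f') & \text{if } O\ne\emptyset,\\
\even(f') & \text{if } O=\emptyset.\end{cases}$
\end{itemize}
\end{definition}

One run of $\A_L$ on $w$ stays in $\PSQ$ forever and is not accepting. Every other run is determined
by the last position $k$ at which it is in $\PSQ$. We call it the \emph{$k$-run}, and write
$\zug{f_i,O_i}$ for its state at a position $i>k$. By induction, $\dom f_i=S_i$ and
$O_i\subseteq\even(f_i)$.

\begin{lemma}\label{lem:run}
In the $k$-run, $f_i=f^k_i$ for all $i>k$.
\end{lemma}

\begin{proof}
After $i$ letters, the first stage holds $S_i$ ordered by $h_i$. This is clear for $i=0$. It is
preserved by \eqref{eq:rec}, since distinct values on level $i$ differ by at least $2^{-i}$, and so
the summand $2^{-(i+1)}$ only breaks ties. Also by \eqref{eq:rec}, we have $h_{k+1}(q)\in H_k$ iff
$q\notin F$. Thus $C^k_{k+1}$ is the set of values of the non-accepting states on level $k+1$, and the
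definition of $\torank$ reads $f_{k+1}=f^k_{k+1}$. Lemma~\ref{lem:round} gives the claim for the
later levels.
\end{proof}

\begin{theorem}[Fogarty, Kupferman, Wilke, and Vardi]\label{thm:main}
The NBW $\A_L$ accepts exactly the words that $\A$ rejects.
\end{theorem}

\begin{proof}
Suppose that $\A$ has an accepting run $p_0,p_1,\ldots$ on $w$, and consider any $k$-run. By
\eqref{eq:down}, the ranks $f_i(p_i)$ do not increase. They are even whenever $p_i\in F$, so from some
position $l$ on they equal a fixed even number. If $O_i=\emptyset$ for some $i\ge l$, then
$p_{i+1}\in O_{i+1}$, and by induction $p_j\in O_j$ for all $j>i$. Hence the $k$-run is not accepting.

Suppose now that $w\notin L(\A)$, and let $k$ be settled. If the $k$-run were not accepting, the sets
$O_i$ would be nonempty from some position on. From that position on they would satisfy
$O_{i+1}\subseteq\rho(O_i,\sigma_i)$ and, by Lemma~\ref{lem:run}, $O_i\subseteq\even(f^k_i)$. This
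contradicts Lemma~\ref{lem:even}.
\end{proof}

\standout{Analysis}
A first-stage state has two successors on each letter. A second-stage state has one, again in the
second stage, and all accepting states belong to the second stage. So $\A_L$ is deterministic in the
limit, and has at most $2|\Sigma|$ transitions per state.

The proof also yields the odd ranking of \cite{FKWV13}. Give rank $m$ to the nodes on levels up to
$k$, and rank $f^k_i(q)$ to each later node $\zug{q,i}$. By Lemma~\ref{lem:run} and \eqref{eq:down},
this is a ranking bounded by $m$. If $w$ is rejected and $k$ is settled, Lemma~\ref{lem:even} applied
to singletons shows that it is an odd ranking. It coincides with the \emph{$k$-retrospective ranking}
of \cite{FKWV13}, whose label $\top$ on a node $\zug{q,i}$ with $i>k$ means precisely that
$h_i(q)\in C^k_i$.

\section{Variations on $\A_L$}

Two variants of $\A_L$ are given in \cite{FKWV13}. The first saves states by checking the even ranks
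one at a time, following Schewe \cite{Sch09}. We use Schewe's update of the obligation set, which
keeps that set inside a single rank, as the count requires.

\begin{definition}
The NBW $\A_{Sch}$ has the same first stage as $\A_L$, and leaves it by moving to
$\zug{\torank(\cS'),\emptyset,0}$. Its second-stage states are the triples $\zug{f,O,j}$ with
$f\in\RT$, $j\in\{0,2,\ldots,2d(f)\}$, and $O\subseteq f^{-1}(j)$. Such a triple is accepting if
$O=\emptyset$. On $\sigma$ it moves to $\zug{f',O',j'}$, where $f'$ is the $\sigma$-successor of $f$,
\[
  j'=\bigl(j+2\,[O=\emptyset]\bigr)\bmod\bigl(2d(f')+2\bigr),
  \qquad
  O'=\begin{cases}\rho(O,\sigma)\cap (f')^{-1}(j') & \text{if } O\ne\emptyset,\\
  (f')^{-1}(j') & \text{if } O=\emptyset.\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:schewe}
The NBW $\A_{Sch}$ accepts exactly the words that $\A$ rejects. It is deterministic in the limit, has
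branching degree at most two, and has at most $3\tight(n+1)$ states.
\end{theorem}

\begin{proof}
The claims on determinism and branching hold as for $\A_L$, and the $k$-run again carries the
rankings $f^k_i$. The second half of the proof of Theorem~\ref{thm:main} applies unchanged, so every
word rejected by $\A$ is accepted.

Suppose that $p_0,p_1,\ldots$ is an accepting run of $\A$, and consider any $k$-run. As before,
$f_i(p_i)$ is eventually a fixed even number $e$. The numbers $d(f_i)=|C^k_i|$ do not increase, so
they eventually equal some $d$, and $e\le 2d$. From then on, the index advances by one place in the
cycle $0,2,\ldots,2d$ when the obligation set is empty, and stays fixed otherwise. If the set were
empty infinitely often, it would at some such position $i$ be refilled with $f_i^{-1}(e)$, which
contains $p_i$. It would then contain the current state of the run forever, a contradiction.

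To count states, add a point $*$ to $Q$, and encode $\zug{f,O,j}$ by the function
$g\colon Q\cup\{*\}\to\N$ with
\[
  g(q)=\begin{cases}
  j+1 & \text{if } q\notin\dom f \text{ (in particular, if } q=*),\\
  f(q) & \text{if } q\in O \text{ or } f(q)<j,\\
  f(q)+2 & \text{otherwise.}
  \end{cases}
\]
The odd ranks of $g$ are $1,3,\ldots,2d(f)+1$ and no rank exceeds $2d(f)+2$, so $g$ is tight. It
determines the triple: $j=g(*)-1$, the set $O$ is $g^{-1}(j)$, and $f$ is obtained by deleting the
points of rank $j+1$ and lowering the larger ranks by $2$. There are at most $2\tight(n+1)$ tight
functions on $Q\cup\{*\}$, since adding $1$ to the largest rank maps those with an even maximum
injectively to those with an odd maximum. Finally, encode $\zug{S,\preceq}$ by giving rank $1$ to the
points outside $S$, including $*$, and ranks $3,5,\ldots$ to the classes of $S$ in order. This shows
that $|\PSQ|\le\tight(n+1)$.
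\end{proof}

The second variant is meant for symbolic encodings, and does not store preorders.

\begin{definition}
The first stage of the NBW $\A_{Symb}$ runs on subsets of $Q$, starting from $Q^{in}$. On $\sigma$, a
set $S$ moves to $\rho(S,\sigma)$, or to any $\zug{f,\emptyset}$ such that $f$ is a level ranking with
domain $\rho(S,\sigma)$ and ranks at most $m$. Pairs $\zug{f,O}$ move as in Definition~\ref{def:AL},
and are accepting if $O=\emptyset$.
\end{definition}

\begin{theorem}
The NBW $\A_{Symb}$ is deterministic in the limit and accepts exactly the words that $\A$ rejects.
\end{theorem}

\begin{proof}
The second stage is deterministic and contains all accepting states. The first half of the proof of
Theorem~\ref{thm:main} works for any level ranking $f_{k+1}$ with domain $S_{k+1}$, so no word of
$L(\A)$ is accepted. Conversely, erasing the preorders from an accepting run of $\A_L$ gives an
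accepting run of $\A_{Symb}$.
\end{proof}

\section{Discussion}

The proof is short because values on different levels can be compared. Values are monotone along
every edge of the run \DAG, so there is no reason to remove edges, and nothing to prove about which
paths survive the removal. A chain of classes that stops visiting accepting states is just a number
that keeps occurring, so no labeling has to follow it. Rounding is monotone and thus turns the maximum
of values into the minimum of ranks, which replaces the inductions relating ranks to the order of
classes. The merging of adjacent classes of even rank, which is what makes the automaton small, needs
no justification of its own: such classes lie in one interval.

The proof also separates the roles of the two approaches. The slice-based approach supplies a
progress measure that depends only on the past, and that by Lemma~\ref{lem:chain} is well-founded on
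rejected words, but has unbounded precision. The rank-based approach supplies the rounding that makes
this measure finite. The future enters only in the choice of a settled level, and since every level
after a settled one is settled too, it is enough to guess late.

\end{document}
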